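\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\pl}{\mathbb{C}P^1}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\G}{\Gamma}
\newcommand{\Aut}{{\rm Aut}}

\begin{document}

\title[Evolution equation for dessins]{Evolution equation for Grothendieck's
dessins\\ and insertion of a letter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Zograf's evolution equation for the generating
function of Grothendieck's {\em dessins d'enfants}. The equation is reduced to an
identity for a single permutation, which describes how its cycles change when a
new letter is inserted from the left and from the right. The identity has two
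cases, a join and a cut, and each is one line of cycle notation. The Virasoro
constraints of Kazarian and Zograf are read off from the same two lines.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Covers of the sphere with three branch points, and the {\em dessins d'enfants}
by which Grothendieck \cite{G} proposed to study them, owe their place in
arithmetic to the following fact:

\begin{thm}{\rm (Belyi, \cite{B})}
A compact Riemann surface has a model over $\Qb$ precisely when it admits a
non-constant holomorphic map to $\pl$ whose critical values lie in
$\{0,1,\infty\}$.
\end{thm}

Our concern is only with counting such maps. As in \cite{Z}, we represent a map
$f$ by the preimage of a theta graph whose three faces contain $0,1$ and
$\infty$. This leads to a combinatorial notion, which is all that is used below.

\begin{defn}
A {\em Belyi graph} is a finite connected graph, possibly with multiple edges, in
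which every edge joins a white vertex to a black one, and every vertex meets
exactly three edges: one red, one green and one blue. Its {\em degree} is the
number of green edges. Isomorphisms and automorphisms preserve all colors.
\end{defn}

The degree of the graph is the degree of $f$. The red-green and green-blue cycles
correspond to the points over $0$ and $1$, and the red-blue cycles of length $2i$
correspond to the poles of order $i$. If $\G$ has $k$ red-green cycles, $l$
green-blue cycles and $m_i$ red-blue cycles of length $2i$, we give it the weight
\begin{align*}
w(\G)=u^k v^l\,t_1^{m_1}t_2^{m_2}\dots\;.
\end{align*}

Permutations are multiplied from right to left. For $\pi\in S_d$ let $c(\pi)$ be
the number of its cycles, fixed points included, and let $t(\pi)$ be the monomial
with one factor $t_i$ for each cycle of length $i$. The next lemma is the usual
description of covers by their monodromy (cf. \cite{LZ}).

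\begin{lemma}\label{pairs}
Belyi graphs with green edges numbered $1,\dots,d$ correspond bijectively to the
pairs $(\alpha,\beta)\in S_d\times S_d$ that generate a transitive subgroup. A
graph $\G$ gives rise to $d!/|\Aut(\G)|$ pairs, and for each of them
$w(\G)=u^{c(\alpha)}v^{c(\beta)}\,t(\alpha\beta)$.
\end{lemma}

\begin{proof}
Let the red edges join the black end of the green edge $x$ to the white end of
$\alpha(x)$, and let the blue edges join the white end of $x$ to the black end of
$\beta(x)$. The graph and the pair determine each other, and connectedness means
transitivity. A green step followed by a red one applies $\alpha$, a green step
followed by a blue one applies $\beta$, and a blue step followed by a red one
applies $\alpha\beta$. This gives the weight. An automorphism fixing all green
edges is trivial, so $\Aut(\G)$ acts freely on the $d!$ numberings.
\end{proof}

Zograf \cite{Z} found an evolution equation for the weighted count of Belyi
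graphs, and proved it by deleting and inserting edges. Kazarian and Zograf
\cite{KZ} deduced it from Virasoro constraints, which they obtained by
contracting edges of ribbon graphs. For approaches through matrix integrals see
\cite{AC}, \cite{AMMN}. Extensions to more branch points were obtained in
\cite{CD} by a decomposition of constellations, and in \cite{WY} by means of
Schur functions. Here we show that it suffices to multiply one permutation by two
transpositions. The proof is compared with the earlier ones, and its ingredients
are credited, in Remarks \ref{compare} and \ref{credit}.

\section{Counting problem}

The series to be determined is
\begin{align}\label{gf}
F(s,u,v,t_1,t_2,\dots)=\sum_{\G}\frac{s^{\deg\G}\,w(\G)}{|\Aut(\G)|}\;,
\end{align}
where $\G$ runs over the isomorphism classes of Belyi graphs. All series in $s$
are formal. By Lemma \ref{pairs}, $F$ is the exponential generating function of
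transitive pairs of permutations. An arbitrary pair splits uniquely into
transitive pairs on its orbits, and its weight is the product of their weights.
Hence $F^r/r!$ counts the pairs with $r$ orbits, and summing over $r$ gives
\begin{align}\label{all}
Z=e^F=\sum_{d\geq 0}\frac{s^d}{d!}\,P_d\;,\qquad
P_d=\sum_{\alpha,\beta\in S_d}u^{c(\alpha)}v^{c(\beta)}\,t(\alpha\beta)\;,
\end{align}
with $P_0=1$. (This is the exponential formula, cf. \cite{S}, Section 5.1.)

We can now state the main theorem of \cite{Z}; only the summation indices have
been renamed.

\begin{thm}\label{main}{\rm (Zograf, \cite{Z})}
Let $D_i=i\,\partial/\partial t_i$ for $i\geq 1$, and let
\begin{gather*}
L_1=\sum_{i\geq 1}t_{i+1}D_i\;,\qquad
M_1=\sum_{i,j\geq 1}\bigl(t_it_jD_{i+j-1}+t_{i+j+1}D_iD_j\bigr)\;,\\
Q_1F=\sum_{i,j\geq 1}t_{i+j+1}\,D_iF\cdot D_jF\;.
\end{gather*}
The series \eqref{gf} is the only solution of the equation
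\begin{align}\label{pde}
\frac{\partial F}{\partial s}=\bigl((u+v)L_1+M_1+Q_1\bigr)F+uvt_1
\end{align}
that vanishes at $s=0$. Equivalently,
\begin{align}\label{par}
Z=e^{sW}1\;,\qquad\text{where}\quad W=(u+v)L_1+M_1+uvt_1\;.
\end{align}
\end{thm}

\begin{proof}
Set $U_0=u$, $V_0=v$, and $U_i=V_i=D_i$ for $i\geq 1$. Then $W$ consists of just
two sums:
\begin{align}\label{W}
W=\sum_{i,j\geq 0}t_{i+j+1}\,U_iV_j+\sum_{i,j\geq 1}t_it_j\,D_{i+j-1}\;.
\end{align}
In view of \eqref{all}, formula \eqref{par} says that $P_d=WP_{d-1}$ for all
$d\geq 1$.

For $\pi\in S_{d-1}$ let $\bar\pi\in S_d$ be its extension fixing $d$, and let
$(d\;d)$ mean the identity. The product $(a\;d)\,\bar\pi$ is $\pi$ with the letter
$d$ inserted just before $a$, and $\bar\pi\,(b\;d)$ is $\pi$ with $d$ inserted
just after $b$. For $a=d$ or $b=d$, respectively, the letter $d$ forms a new cycle
instead. So each pair $\alpha,\beta\in S_d$ can be written in exactly one way as
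\begin{align}\label{fact}
\alpha=(a\;d)\,\bar\sigma\;,\quad\beta=\bar\tau\,(b\;d)\;,\qquad
\sigma,\tau\in S_{d-1}\;,\quad 1\leq a,b\leq d\;,
\end{align}
and then $c(\alpha)=c(\sigma)+\delta_{a,d}$ and $c(\beta)=c(\tau)+\delta_{b,d}$.
Moreover, $\alpha\beta=(a\;d)\,\bar\pi\,(b\;d)$ with $\pi=\sigma\tau$. It is
therefore enough to show that for every $\pi\in S_{d-1}$
\begin{align}\label{key}
\sum_{a,b=1}^d u^{\delta_{a,d}}\,v^{\delta_{b,d}}\;
t\bigl((a\;d)\,\bar\pi\,(b\;d)\bigr)=W\,t(\pi)\;.
\end{align}
Indeed, multiplying \eqref{key} by $u^{c(\sigma)}v^{c(\tau)}$ and summing over
$\sigma,\tau$ gives $P_d=WP_{d-1}$.

By the Leibniz rule, $D_i$ acts on $t(\pi)$ by choosing, in all possible ways, a
letter in a cycle of length $i$ and erasing the factor of that cycle. Thus
$D_iD_j$ chooses an ordered pair of letters in two different cycles. We find the
cycles of $(a\;d)\,\bar\pi\,(b\;d)$ in two steps. The right factor inserts $d$
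after $b$, and then the left factor exchanges the heads of the arrows entering $a$
and $d$. Cycles that contain none of $a,b,d$ are not affected.

\begin{enumerate}[(i)]
\item {\em No cycle of $\pi$ contains both $a$ and $b$.} Write the cycle of $a$ as
a word $A$ beginning with $a$, and the cycle of $b$ as a word $B$ ending with $b$.
Take $A$ to be empty if $a=d$, and $B$ to be empty if $b=d$. The two steps are
\begin{align*}
(A)(B)\;\longrightarrow\;(A)(B\,d)\;\longrightarrow\;(B\,A\,d)\;.
\end{align*}
Fix $i=|A|\geq 0$ and $j=|B|\geq 0$. The choice of $a$, with its weight, is made
by $U_i$, and that of $b$ by $V_j$. These terms of \eqref{key} add up to
$t_{i+j+1}\,U_iV_j\,t(\pi)$.

\item {\em One cycle of $\pi$ contains both $a$ and $b$.} Write it as $(A\,C)$,
where the word $A$ begins with $a$ and ends with $b$, and $C$ may be empty. The
two steps are
\begin{align*}
(A\,C)\;\longrightarrow\;(A\,d\,C)\;\longrightarrow\;(A)(d\,C)\;.
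\end{align*}
Fix $i=|A|\geq 1$ and $j=|C|+1\geq 1$. Then $a$ is any letter in a cycle of length
$i+j-1$, and $b=\pi^{i-1}(a)$. These terms of \eqref{key} add up to
$t_it_j\,D_{i+j-1}\,t(\pi)$.
\end{enumerate}
The two cases give the two sums in \eqref{W}. This proves \eqref{key}, and with it
\eqref{par}.

Finally, let $H$ be any series vanishing at $s=0$. Since $D_ie^H=e^HD_iH$ and
$D_iD_je^H=e^H(D_iD_jH+D_iH\cdot D_jH)$, we have
\begin{align*}
e^{-H}\Bigl(\frac{\partial}{\partial s}-W\Bigr)e^H
=\frac{\partial H}{\partial s}-\bigl((u+v)L_1+M_1+Q_1\bigr)H-uvt_1\;.
\end{align*}
So $H$ solves \eqref{pde} if and only if $\partial e^H/\partial s=We^H$. Comparing
the coefficients of the powers of $s$, we see that this holds if and only if
$e^H=e^{sW}1$, that is, $H=F$.
\end{proof}

\begin{rem}\label{compare}
In terms of graphs, \eqref{fact} is the insertion of a green edge used in
\cite{Z}. The saving lies in how it is counted. The proofs in \cite{Z} and
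\cite{KZ} translate the differential equations into quadratic recursions for the
numbers of connected graphs. They then match the removal of an edge with its
reinsertion, finding the multiplicity of each move. Degenerate edges of two kinds
are separate cases, and so is an edge whose removal disconnects the graph. Above,
no recursion for the coefficients is written and no edge is removed, because the
factorization \eqref{fact} is unique. The degenerate edges are the empty words in
(i), and connectedness and automorphisms play no part after \eqref{all}. Since the
two transpositions stand on opposite sides, $\sigma$ and $\tau$ enter only through
their product, and what remains is the identity \eqref{key} for one permutation.
\end{rem}

\begin{rem}\label{credit}
The ingredients are classical. Each factorization in \eqref{fact} is the inductive
step of Jucys' formula $\sum_\alpha u^{c(\alpha)}\alpha=\prod_{n=1}^d(u+J_n)$,
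where $J_n=\sum_{a<n}(a\;n)$, see \cite{J}. It is also the step of the Chinese
restaurant process of Dubins and Pitman, see \cite{A}. Expressing cuts and joins
of cycles by differential operators goes back to Goulden and Jackson, see
\cite{GJ}. Transpositions that move the largest letter are treated in this way in
\cite{F} and \cite{GGN}. The link between $L_1$ and a single multiplication by
$J_d$ appears in \cite{Wa}, Lemma 3.2; for the general relation between the
elements $J_n$ and differential operators see \cite{LT}. Regarding a parameter as
the value of $D_i$ at $i=0$ is customary for matrix models. We have not found in
the literature the derivation of Theorem \ref{main} from \eqref{fact} and
\eqref{key}.
\end{rem}

\section{Applications}

The two cases in the proof also show which cycle receives the new letter. Keeping
this information gives the constraints from which Theorem \ref{main} was derived
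in \cite{KZ}.

\begin{cor}{\rm (Kazarian--Zograf, \cite{KZ})}
For each $n\geq 0$ the Virasoro constraint
\begin{align}\label{vir}
D_{n+1}Z=s\,\Bigl(\;\sum_{i=0}^{n}U_iV_{n-i}+\sum_{i\geq 1}t_iD_{i+n}\Bigr)Z
\end{align}
holds.
\end{cor}

\begin{proof}
Denote the operator in parentheses by $K_n$. Let $P_{d,n}$ be the part of the sum
$P_d$ in which $d$ lies in a cycle of $\alpha\beta$ of length $n+1$. This cycle
has length $i+j+1$ in case (i) and $j$ in case (ii), so
$P_{d,n}=t_{n+1}K_nP_{d-1}$. On the other hand, $t_{n+1}D_{n+1}P_d$ counts pairs
with a chosen letter in a cycle of $\alpha\beta$ of length $n+1$. By simultaneous
conjugation of $\alpha$ and $\beta$, all $d$ letters contribute equally, so it
equals $d\,P_{d,n}$. Hence $D_{n+1}P_d=d\,K_nP_{d-1}$, which is \eqref{vir}.
\end{proof}

Identity \eqref{key} holds before any summation over dessins, and so it also
describes the growth of an individual random dessin, not necessarily connected.
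Let $u,v>0$. For each $d\geq 1$ choose $a_d,b_d\in\{1,\dots,d\}$, all
independently, with probabilities proportional to $u^{\delta_{a_d,d}}$ and
$v^{\delta_{b_d,d}}$. Starting from the empty permutations, put
$\alpha_d=(a_d\;d)\,\bar\alpha_{d-1}$ and $\beta_d=\bar\beta_{d-1}\,(b_d\;d)$.
These are two independent Chinese restaurant processes.

\begin{cor}
The cycle types of the products $\alpha_d\beta_d$, recorded by the monomials
$t(\alpha_d\beta_d)$, form a Markov chain. The probability of passing from $x$ to
$y$ at step $d$ is the coefficient of $y$ in $Wx$, divided by $(u+d-1)(v+d-1)$.
\end{cor}

\begin{proof}
Apply \eqref{key} to $\pi=\alpha_{d-1}\beta_{d-1}$ and divide by the total weight
$(u+d-1)(v+d-1)$ of the choices of $a_d,b_d$. The left side becomes the
expectation of $t(\alpha_d\beta_d)$ given all earlier choices, and the right side
depends on those choices only through $t(\pi)$.
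\end{proof}

\end{document}
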